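\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Gaussian bounds from Bernstein's inequality]{Gaussian bounds for polynomial heat kernels\\ from Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerkyacharian, Petrushev and Xu proved two-sided Gaussian heat kernel bounds for a class of diffusion operators with polynomial eigenfunctions. The class includes the classical operators on the interval, ball and simplex, for all admissible parameters. We give a short, self-contained proof of their general theorem, under fewer hypotheses, and of its three applications. Composition with Chebyshev polynomials turns the trivial $L^2$ Bernstein inequality into the uniform one. Together with volume doubling and the energy estimate for the wave equation, this gives both Gaussian bounds. No Poincar\'e inequality, Harnack inequality, product formula or previously known heat kernel estimate is used.
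\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $\Omega\subset\R^n$ be a bounded connected open set, and let $d\mu=w\,dx$ with $w$ positive, smooth and integrable on $\Omega$. Functions are real-valued, and $\|\cdot\|_p$ is the norm of $L^p(\Omega,\mu)$. Let $\cP_k$ be the space of polynomials of degree at most $k$, with $\cP_{-1}=\{0\}$. Let $\Pi_k$ be the orthogonal projection of $L^2$ onto $\cH_k=\cP_k\ominus\cP_{k-1}$, and let $\Pi_k(x,y)$ be its kernel. On the space of all polynomials consider
\begin{equation}\label{L}
L=\sum_{i,j}a_{ij}\,\partial_i\partial_j+\sum_j b_j\,\partial_j,\qquad a_{ij}\in\cP_2,\quad b_j\in\cP_1,
\end{equation}
where $(a_{ij})$ is symmetric and positive definite at each point of $\Omega$. Give $\Omega$ the Riemannian metric $(a_{ij})^{-1}$, so that
\[
\langle\nabla f,\nabla h\rangle=\sum_{i,j}a_{ij}\,\partial_if\,\partial_jh .
\]
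Let $\rho(x,y)$ be the infimum of the lengths of curves in $\Omega$ from $x$ to $y$. Write $B(x,r)$ for the open $\rho$-ball and $V(x,r)=\mu(B(x,r))$. Lipschitz constants refer to $\rho$, so $\Lip f=\|\nabla f\|_\infty$ for smooth $f$. The positive constants $c,C$ depend only on $\Omega,\mu,L$ and may change at each occurrence. We write $\asymp$ for comparability up to such constants.

\begin{theorem}\label{main}
Assume the following.
\begin{itemize}
\item[(A)] $\int h\,Lf\,d\mu=-\int\langle\nabla f,\nabla h\rangle\,d\mu$ for every polynomial $f$ and every $h\in C^\infty(\Omega)$ with $h$ and $|\nabla h|$ bounded.
\item[(B)] $L$ acts on each $\cH_k$ as a scalar $-\lambda_k$.
\item[(C)] $\rho$ is bounded, and $V(x,2r)\le CV(x,r)$ for all $x\in\Omega$ and $r>0$.
\end{itemize}
Then $L$ is essentially self-adjoint and $-L\ge0$. For $t>0$ the operator $e^{tL}$ has the kernel $p_t(x,y)=\sum_ke^{-t\lambda_k}\Pi_k(x,y)$, which is continuous on $\overline\Omega\times\overline\Omega$. For all $x,x',y\in\Omega$ and $t>0$,
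\begin{equation}\label{gauss}
\frac{c\,e^{-C\rho(x,y)^2/t}}{[V(x,\sqrt t)V(y,\sqrt t)]^{1/2}}\le p_t(x,y)\le\frac{C\,e^{-c\rho(x,y)^2/t}}{[V(x,\sqrt t)V(y,\sqrt t)]^{1/2}}
\end{equation}
and
\begin{equation}\label{lip}
|p_t(x,y)-p_t(x',y)|\le\frac{C\rho(x,x')}{\sqrt t\;V(y,\sqrt t)}.
\end{equation}
\end{theorem}

This contains the main theorem of Kerkyacharian, Petrushev and Xu \cite[Theorem 2.10]{KPX}. In their setting there is a diffeomorphism $\phi$ of $\Omega$ onto a relatively compact open subset $U$ of a complete Riemannian manifold $(M,d)$. The manifold $M$ satisfies volume doubling and the Poincar\'e inequality, and the distance on $\Omega$ is $d(\phi(x),\phi(y))$. Their conditions are:
\begin{itemize}
\item[C0.] The operator \eqref{L} is the $\mu$-weighted Laplacian of $M$ in this chart. In particular, $(a_{ij})^{-1}$ is the metric of $M$.
\item[C1.] Any two points of $U$ are joined by a minimizing geodesic of $M$ that lies in $U$.
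\item[C2.] The measure $\mu$ is doubling.
\item[C3.] The density of $\mu$ with respect to Riemannian volume varies by at most a fixed factor on each ball whose radius is small compared with its distance to $\partial U$.
\item[C4.] The identity in (A) holds for all bounded smooth $h$ with $|\nabla h|\in L^2$.
\item[C5.] Condition (B) holds, with $0=\lambda_0<\lambda_1<\cdots$.
\end{itemize}

\begin{corollary}[{\cite[Theorem 2.10]{KPX}, without C3}]\label{general}
Let $M$ be any connected Riemannian manifold, and assume {\rm C0, C1, C2, C4} and {\rm C5}. Then the conclusions of Theorem~\ref{main} hold, with $\rho(x,y)=d(\phi(x),\phi(y))$. Moreover, $\phi$ extends to a homeomorphism $\overline\Omega\to\overline U$, and \eqref{gauss} holds for all $x,y\in\overline\Omega$.
\end{corollary}

\begin{corollary}[{\cite[Theorems 3.1, 4.1 and 5.1]{KPX}}]\label{examples}
In each case below, $L$ is essentially self-adjoint, $-L\ge0$, and \eqref{gauss} holds on $\overline\Omega$ for all $t>0$, with the indicated distance.
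\begin{enumerate}
\item The unit ball of $\R^n$, with $w=(1-|x|^2)^{\gamma-1/2}$, $\gamma>-\frac12$,
\[
L=\sum_{i,j}(\delta_{ij}-x_ix_j)\partial_i\partial_j-(n+2\gamma)\sum_jx_j\partial_j,
\]
and distance $\arccos\big(x\cdot y+\sqrt{1-|x|^2}\sqrt{1-|y|^2}\big)$.
\item The simplex $\{x_1,\dots,x_{n+1}>0\}\subset\R^n$, where $x_{n+1}=1-x_1-\dots-x_n$, with $w=\prod_{i=1}^{n+1}x_i^{\kappa_i-1/2}$, $\kappa_i>-\frac12$, $|\kappa|=\kappa_1+\dots+\kappa_{n+1}$,
\[
L=\sum_{i,j=1}^n(\delta_{ij}x_i-x_ix_j)\partial_i\partial_j+\sum_{j=1}^n\Big(\kappa_j+\tfrac12-\big(|\kappa|+\tfrac{n+1}2\big)x_j\Big)\partial_j,
\]
and distance $\arccos\sum_{i=1}^{n+1}\sqrt{x_iy_i}$.
\item The interval $(-1,1)$, with $w=(1-x)^\alpha(1+x)^\beta$, $\alpha,\beta>-1$, $Lf=w^{-1}\big(w(1-x^2)f'\big)'$, and distance $|\arccos x-\arccos y|$.
\end{enumerate}
\end{corollary}

\subsection{Earlier proofs}
The proofs known to us follow one of two routes.

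The first uses the theorem of Grigor'yan, Saloff-Coste and Sturm (see \cite{St}) that doubling and the Poincar\'e inequality imply the parabolic Harnack inequality, and hence Gaussian bounds. Coulhon, Kerkyacharian and Petrushev \cite{CKP} treated the interval in this way. Sj\"ogren and Szarek \cite{SS} treated the ball, independently of \cite{KPX}. The proof in \cite{KPX} is the only one we know of the general theorem. It shows that $U$ is an inner uniform domain and then applies the theory of Gyrya and Saloff-Coste \cite{GS}, which in turn rests on the Harnack theory.

The second route uses product formulas for orthogonal polynomials to reduce each of the three classical cases to an estimate for an ultraspherical or Jacobi heat kernel, which must be proved separately. For $\alpha,\beta\ge-\frac12$ and $\gamma,\kappa_i\ge0$ this was done by Nowak and Sj\"ogren \cite{NS} and in \cite{KPX2}. The method also gives estimates sharper than \eqref{gauss}, with the exact constant in the exponent. These are due to Nowak, Sj\"ogren and Szarek \cite{NSS1,NSS2} and, for the ball and simplex in the full parameter range, to Hanrahan \cite{H}. The full range requires analytic continuation of the product formulas.

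\subsection{What is new}
Our main contribution is the proof, which needs neither theory. Beyond calculus and Hilbert space basics, it uses only the Weierstrass approximation theorem, mollification, and Fourier inversion on the line. It shows that C3, inner uniformity and the hypotheses on $M$ are unnecessary, and that convexity serves only to identify the distance. It also gives \eqref{lip}, whereas the Harnack theory gives H\"older continuity. It does not give the sharp constants of \cite{NSS1,NSS2,H}.

There are two observations. First, polynomials can be composed, so the $L^2$ Bernstein inequality improves itself to an $L^\infty$ one (Lemma~\ref{bern}). Second, a polynomial therefore stays large on a ball around its maximum. If it is concentrated in the $L^2$ sense near a point $z$, its supremum is then controlled by the volume near $z$, wherever the maximum lies (Lemma~\ref{key}).

The other devices are classical, and we prove what we need. Composition with Chebyshev polynomials is familiar in approximation theory, where it is used to pass from Bernstein's inequality to Szeg\H{o}'s; see \cite{T}. So is the passage from Bernstein's inequality to Nikolskii's; for polynomial inequalities with doubling weights see \cite{MT}. Lemma~\ref{off} is the wave equation method of Cheeger, Gromov and Taylor \cite{CGT}; see also \cite{CS}. The lower bound ends with the usual chaining argument \cite{Ar,FS}. Filbir and Mhaskar \cite{FM} and Imekraz and Ouhabaz \cite{IO} related Bernstein inequalities to gradient bounds for the heat semigroup. They assume the Gaussian upper bound, which here is a conclusion.

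\section{Proof of Theorem \ref{main}}

Iterating (C), we find an integer $D\ge1$ such that
\begin{equation}\label{dbl}
V(z,R)\le C\Big(1+\frac{\rho(x,z)+R}{r}\Big)^{2D}V(x,r)\qquad(x,z\in\Omega,\ r,R>0).
\end{equation}
Since $\rho$ is bounded, it follows that
\begin{equation}\label{vlow}
V(x,r)\ge c\,(1+1/r)^{-2D}.
\end{equation}
Summing over the annuli $(i-1)r\le\rho(y,z)<ir$ and using \eqref{dbl}, we also get, for each $\varepsilon>0$,
\begin{equation}\label{int}
\int\frac{e^{-\varepsilon\rho(y,z)^2/r^2}}{V(z,r)^{j}}\,d\mu(z)\le C_\varepsilon V(y,r)^{1-j},\qquad j=0,2.
\end{equation}

Polynomials are dense in $L^2$. By (B), the domain of $L$ is therefore the span of an orthonormal basis of eigenvectors, so $L$ is essentially self-adjoint. Functions of $L$ are given by $F(L)=\sum_kF(-\lambda_k)\Pi_k$. By (A), every polynomial $f$ satisfies
\begin{equation}\label{energy}
-\int f\,Lf\,d\mu=\|\nabla f\|_2^2=\sum_k\lambda_k\|\Pi_kf\|_2^2 .
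\end{equation}
Hence $-L\ge0$, $\lambda_0=0$, and $\lambda_k>0$ for $k\ge1$.

\subsection{Bernstein's inequality}

\begin{lemma}\label{bern}
We have $\lambda_k\asymp k^2$ for $k\ge1$, and $\|\nabla f\|_\infty\le Ck\|f\|_\infty$ for $f\in\cP_k$.
\end{lemma}

\begin{proof}
By (B), $(L+\lambda_k)x_1^k\in\cP_{k-1}$. Comparing coefficients of $x_1^k$ gives
\[
\lambda_k=ak(k-1)+bk,
\]
where $-a$ is the coefficient of $x_1^2$ in $a_{11}$ and $-b$ is that of $x_1$ in $b_1$. Positivity of the $\lambda_k$ forces $b>0$ and $a\ge0$. So $\lambda_k$ increases with $k$, and by \eqref{energy}
\begin{equation}\label{l2}
\|\nabla q\|_2\le\sqrt{\lambda_k}\,\|q\|_2\qquad(q\in\cP_k).
\end{equation}

Let $T_m(\cos\theta)=\cos m\theta$ be the Chebyshev polynomials. We have $T_m'(\cos\theta)=m\sin m\theta/\sin\theta$ and $|\sin\theta|\le|\sin m\theta|+|\sin(m+1)\theta|$. Therefore
\begin{equation}\label{cheb}
1\le\frac{|T_m'|}{m}+\frac{|T_{m+1}'|}{m+1}\quad\text{on }[-1,1].
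\end{equation}
Take $f\in\cP_k$ with $\|f\|_\infty=1$, and any $h\in\cP_l$. Then $hT_m(f)\in\cP_{mk+l}$, $|T_m(f)|\le1$, and
\[
hT_m'(f)\nabla f=\nabla\big(hT_m(f)\big)-T_m(f)\nabla h.
\]
By \eqref{l2},
\[
\frac{\|hT_m'(f)\nabla f\|_2}{m}\le\frac{\sqrt{\lambda_{mk+l}}\,\|h\|_2+\|\nabla h\|_2}{m}\longrightarrow\sqrt a\,k\,\|h\|_2\qquad(m\to\infty).
\]
With \eqref{cheb} this gives $\|h\nabla f\|_2\le2\sqrt a\,k\|h\|_2$. Since $|\nabla f|$ is bounded, the Weierstrass theorem extends this to all $h\in C(\overline\Omega)$. Hence $|\nabla f|\le2\sqrt a\,k$ on $\Omega$. Taking $f$ nonconstant shows that $a>0$, so $\lambda_k\asymp k^2$.
\end{proof}

For $s>0$ let $\Sigma_s$ be the sum of the spaces $\cH_k$ with $\lambda_k\le s^{-2}$. Every $q\in\Sigma_s$ satisfies
\begin{align}
\Lip q&\le Cs^{-1}\|q\|_\infty,\label{B}\\
\|q\|_\infty&\le CV(x,s)^{-1/2}\|q\|_{L^2(B(x,s))}\quad\text{for some }x\in\Omega.\label{N}
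\end{align}
Indeed, \eqref{B} restates Lemma~\ref{bern}. For \eqref{N}, choose $x$ with $|q(x)|\ge\frac34\|q\|_\infty$. By \eqref{B}, $|q|\ge\frac12\|q\|_\infty$ on $B(x,cs)$ for some $c\le1$, and $V(x,cs)\asymp V(x,s)$.

In particular, \eqref{N} and \eqref{vlow} give $\|q\|_\infty\le Ck^D\|q\|_2$ for $q\in\cH_k$, $k\ge1$. For $q=\Pi_k(\cdot,y)$ we have $\|q\|_2^2=q(y)\le\|q\|_\infty$, so $|\Pi_k(x,y)|\le Ck^{2D}$. Thus the series for $p_t$ converges uniformly on $\overline\Omega\times\overline\Omega$, and its sum is a continuous symmetric kernel for $e^{tL}$. By orthogonality,
\begin{equation}\label{semi}
\int p_t(x,y)\,d\mu(x)=1,\qquad p_{t+s}(x,y)=\int p_t(x,z)p_s(z,y)\,d\mu(z).
\end{equation}

\subsection{Localization in $L^2$}
Put $N=D+2$ and consider the Riesz means $R_s=(1+s^2L)_+^N$. They map $L^2$ into $\Sigma_s$.

\begin{lemma}\label{off}
Let $B,B'$ be balls at distance $d\ge0$ from each other. Let $f$ vanish outside $B$, with $\|f\|_2=1$. Then for all $s>0$,
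\[
\|e^{s^2L}f\|_{L^2(B')}\le e^{-d^2/(4s^2)},\qquad\|R_sf\|_{L^2(B')}\le C(1+d/s)^{-D}.
\]
\end{lemma}

\begin{proof}
Let $\psi_0=\rho(\cdot,B)$ and $\varepsilon>0$. There is $\psi\in C^\infty(\Omega)$ with $|\psi-\psi_0|\le\varepsilon$ and $|\nabla\psi|\le1+\varepsilon$. This is the usual smoothing, as in \cite{GW}. Take a locally finite smooth partition of unity $(\chi_j)_{j\ge1}$ with compact supports. Since $|\nabla\psi_0|\le1$ a.e.\ and the $a_{ij}$ are continuous, a sufficiently fine mollification $\psi_j$ of $\psi_0$ satisfies $|\nabla\psi_j|\le1+\varepsilon/2$ and $(1+|\nabla\chi_j|)|\psi_j-\psi_0|\le2^{-j-1}\varepsilon$ on the support of $\chi_j$. Then $\psi=\sum\chi_j\psi_j$ works, because $\nabla\psi=\sum\chi_j\nabla\psi_j+\sum(\psi_j-\psi_0)\nabla\chi_j$.

For a polynomial $g$, let $v(\tau)$ solve $\ddot v=Lv$, $v(0)=0$, $\dot v(0)=g$. This is a linear ODE in some $\cP_k$, and $\dot v=\cos(\tau\sqrt{-L})g$. For $\omega>0$ put $E(\tau)=\int(\dot v^2+|\nabla v|^2)e^{2\omega\psi}d\mu$. Applying (A) with $h=\dot ve^{2\omega\psi}$ gives
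\[
E'=-4\omega\int\dot v\,\langle\nabla v,\nabla\psi\rangle\,e^{2\omega\psi}d\mu\le2\omega(1+\varepsilon)E .
\]
Hence
\[
\|e^{\omega\psi}\cos(\tau\sqrt{-L})g\|_2\le e^{\omega(1+\varepsilon)|\tau|}\|e^{\omega\psi}g\|_2 .
\]
Since $\psi$ is bounded, this extends to all $g\in L^2$. For $g=f$ it gives
\[
\|\cos(\tau\sqrt{-L})f\|_{L^2(B')}\le e^{\omega((1+\varepsilon)|\tau|+2\varepsilon-d)}.
\]
Letting $\varepsilon\to0$ and then $\omega\to\infty$, we see that $\cos(\tau\sqrt{-L})f=0$ on $B'$ when $|\tau|<d$.

Consequently, if $\Phi(\xi)=\int_\R\widehat\Phi(\tau)\cos(\tau\xi)\,d\tau$ with $\widehat\Phi\in L^1(\R)$, then
\[
\|\Phi(s\sqrt{-L})f\|_{L^2(B')}\le\int_{|\tau|\ge d/s}|\widehat\Phi(\tau)|\,d\tau .
\]
For $\Phi=e^{-\xi^2}$ we have $\widehat\Phi=(4\pi)^{-1/2}e^{-\tau^2/4}$, which gives the first bound. The even function $\Phi=(1-\xi^2)_+^N$ is $C^{D+1}$ with compact support, so $|\widehat\Phi|\le C(1+|\tau|)^{-D-1}$. This gives the second bound.
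\end{proof}

\subsection{From $L^2$ to pointwise bounds}

\begin{lemma}\label{key}
Let $f$ vanish outside $B(z,r)$, with $\|f\|_2=1$, and let $u=e^{r^2L}f$. Then
\[
\Lip u\le\frac{C}{r\,V(z,r)^{1/2}},\qquad|u(x)|\le\frac{C\,e^{-c\rho(x,z)^2/r^2}}{V(z,r)^{1/2}}\quad(x\in\Omega).
\]
\end{lemma}

\begin{proof}
Fix $s>0$. Let $x$ be the point given by \eqref{N} for $q=R_sf$, and let $d$ be the distance between $B(x,s)$ and $B(z,r)$. By \eqref{N} and Lemma~\ref{off},
\[
\|R_sf\|_\infty\le CV(x,s)^{-1/2}(1+d/s)^{-D}.
\]
Since $\rho(x,z)\le d+s+r$, \eqref{dbl} gives
\[
V(x,s)^{-1/2}\le C(1+d/s)^{D}(1+r/s)^{D}\,V(z,r)^{-1/2}.
\]
The unknown distance $d$ cancels, and \eqref{B} yields
\begin{equation}\label{riesz}
\Lip R_sf\le Cs^{-1}(1+r/s)^D\,V(z,r)^{-1/2}.
\end{equation}
For $\lambda\ge0$ we have $N!\,e^{-\lambda}=\int_0^\infty(\tau-\lambda)_+^Ne^{-\tau}d\tau$. Since $\sum_ke^{-r^2\lambda_k}\|\Pi_kf\|_\infty<\infty$, Fubini's theorem gives, at every point,
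\[
u=\frac1{N!}\int_0^\infty\big(R_{r/\sqrt\tau}f\big)\,\tau^Ne^{-\tau}\,d\tau .
\]
The first bound now follows from \eqref{riesz}, because $\int_0^\infty\sqrt\tau\,(1+\sqrt\tau)^D\tau^Ne^{-\tau}d\tau<\infty$.

Now let $x\in\Omega$ be arbitrary, $\sigma=\rho(x,z)/r$ and $0<\delta\le1$. The balls $B(x,\delta r)$ and $B(z,r)$ are at distance at least $(\sigma-2)_+r$, and $(\sigma-2)_+^2\ge\sigma^2/2-4$. Compare $u(x)$ with the mean of $u$ over $B(x,\delta r)$. By the first bound, Lemma~\ref{off} and \eqref{dbl},
\[
|u(x)|\le\delta r\Lip u+\frac{\|u\|_{L^2(B(x,\delta r))}}{V(x,\delta r)^{1/2}}
\le\frac{C}{V(z,r)^{1/2}}\Big(\delta+\delta^{-D}(1+\sigma)^De^{-\sigma^2/8}\Big).
\]
Choosing $\delta=e^{-\sigma^2/(16D)}$ gives the second bound.
\end{proof}

\subsection{The upper bound and the Lipschitz bound}
Let $r=\sqrt t$, and write
\[
[F]_z=V(z,r)^{-1/2}\|F\|_{L^2(B(z,r))}.
\]
Taking the supremum over $f$ in Lemma~\ref{key} gives
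\begin{equation}\label{dual}
[p_t(x,\cdot)]_z\le\frac{Ce^{-c\rho(x,z)^2/t}}{V(z,r)},\qquad[p_t(x,\cdot)-p_t(x',\cdot)]_z\le\frac{C\rho(x,x')}{r\,V(z,r)}.
\end{equation}
For every $y$ we have $\int_{B(y,r)}V(z,r)^{-1}d\mu(z)\ge V(y,r)/V(y,2r)\ge c$. So by Fubini and Cauchy--Schwarz,
\begin{equation}\label{avg}
\int|FG|\,d\mu\le C\int\frac1{V(z,r)}\int_{B(z,r)}|FG|\,d\mu\;d\mu(z)\le C\int[F]_z[G]_z\,d\mu(z).
\end{equation}
Take $F=p_t(x,\cdot)$ and $G=p_t(y,\cdot)$, and note that $\rho(x,z)^2+\rho(y,z)^2\ge\frac14\rho(x,y)^2+\frac12\rho(y,z)^2$. By \eqref{semi}, \eqref{dual} and \eqref{int},
\begin{equation}\label{up}
|p_{2t}(x,y)|\le C\int\frac{e^{-c(\rho(x,z)^2+\rho(y,z)^2)/t}}{V(z,r)^2}\,d\mu(z)\le\frac{Ce^{-c\rho(x,y)^2/t}}{V(y,\sqrt t)}.
\end{equation}
With $F=p_t(x,\cdot)-p_t(x',\cdot)$ instead, \eqref{avg} gives
\[
|p_{2t}(x,y)-p_{2t}(x',y)|\le\frac{C\rho(x,x')}{r}\int\frac{e^{-c\rho(y,z)^2/t}}{V(z,r)^2}\,d\mu(z)\le\frac{C\rho(x,x')}{\sqrt t\;V(y,\sqrt t)}.
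\]
By doubling, both final bounds also hold with $p_t$ in place of $p_{2t}$. In particular, \eqref{lip} is proved.

\subsection{The lower bound}
We first check that $p_t\ge0$. Let $\Psi$ be smooth and convex, zero on $[0,\infty)$ and positive on $(-\infty,0)$. Let $f$ be a polynomial with $f\ge0$ on $\Omega$. Then $u=e^{tL}f$ is a polynomial, and by (A)
\[
\frac d{dt}\int\Psi(u)\,d\mu=-\int\Psi''(u)|\nabla u|^2\,d\mu\le0 .
\]
Since $\int\Psi(u)\,d\mu$ vanishes at $t=0$, it vanishes for all $t$, so $u\ge0$. By the Weierstrass theorem, $e^{tL}f\ge0$ for all nonnegative $f\in C(\overline\Omega)$. Thus $p_t\ge0$.

By \eqref{up} and \eqref{int}, the integral of $p_t(\cdot,y)$ outside $B(y,A\sqrt t)$ is at most $Ce^{-cA^2}$. Fix $A$ so that this is at most $\frac12$. By \eqref{semi} and Cauchy--Schwarz,
\[
p_{2t}(y,y)\ge\int_{B(y,A\sqrt t)}p_t(x,y)^2\,d\mu(x)\ge\frac1{4V(y,A\sqrt t)} .
\]
So $p_t(y,y)\ge c/V(y,\sqrt t)$ for all $t$. By \eqref{lip}, there is a constant $\eta\in(0,1]$ such that
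\begin{equation}\label{near}
p_t(x,y)\ge\frac c{V(y,\sqrt t)}\qquad\text{whenever }\rho(x,y)\le3\eta\sqrt t .
\end{equation}

For arbitrary $x,y,t$, put $m=\lfloor\rho(x,y)^2/(\eta^2t)\rfloor+1$ and $s=t/m$. Then $\rho(x,y)<m\eta\sqrt s$. Subdividing a nearly shortest curve gives points $x=x_0,x_1,\dots,x_m=y$ with $\rho(x_{i-1},x_i)<\eta\sqrt s$. Let $B_i=B(x_i,\eta\sqrt s)$. By \eqref{near} and \eqref{dbl}, there is a constant $c_0\in(0,1)$ such that $p_s\ge c_0/\mu(B_i)$ on $B_{i-1}\times B_i$. Iterate \eqref{semi} and restrict the integration to $B_1\times\dots\times B_{m-1}$. This gives
\begin{equation}\label{low}
p_t(x,y)\ge\frac{c_0^m}{\mu(B_m)}\ge\frac{c\,e^{-C\rho(x,y)^2/t}}{V(y,\sqrt t)}.
\end{equation}

Finally, by \eqref{dbl}, the ratio $V(x,\sqrt t)/V(y,\sqrt t)$ and its inverse are at most $C(1+\rho(x,y)/\sqrt t)^{2D}$. The exponentials absorb this factor, so \eqref{up} and \eqref{low} give \eqref{gauss}. This proves Theorem~\ref{main}.\qed

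\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{general}]
By C0 and C1, $\rho(x,y)=d(\phi(x),\phi(y))$. This is bounded because $\overline U$ is compact. So C4, C5 and C2 give (A), (B) and (C), and Theorem~\ref{main} applies.

It remains to treat boundary points. The coordinates $x_i$ are $\rho$-Lipschitz, since $|\nabla x_i|^2=a_{ii}$ is bounded. Hence $\phi^{-1}$ extends to a continuous map $\pi:\overline U\to\overline\Omega$, which is onto by compactness. For $\xi\in\overline U$ put $V(\xi,r)=\mu\{x\in\Omega:d(\xi,\phi(x))<r\}$. If $d(\xi,\phi(x))<r/2$, then $V(x,r/2)\le V(\xi,r)\le V(x,2r)$, so $V(\xi,r)\asymp V(x,r)$. By continuity of $p_t$, the bounds \eqref{gauss} therefore hold for $p_t(\pi\xi,\pi\xi')$, in terms of $d(\xi,\xi')$, $V(\xi,\sqrt t)$ and $V(\xi',\sqrt t)$.

If $\pi\xi=\pi\xi'$, these bounds and \eqref{vlow} give, for $t\le1$,
\[
c\le p_t(\pi\xi,\pi\xi)=p_t(\pi\xi,\pi\xi')\le Ct^{-D}e^{-c\,d(\xi,\xi')^2/t}.
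\]
Letting $t\to0$ forces $\xi=\xi'$. So $\pi$ is a homeomorphism, and $\pi^{-1}$ is the required extension of $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
The substitution $x=2x_1-1$ turns (3) into the case $n=1$, $\kappa_1=\beta+\frac12$, $\kappa_2=\alpha+\frac12$ of (2), up to constant factors in the measure and the distance. By doubling, such factors only change the constants in \eqref{gauss}. We verify the hypotheses of Theorem~\ref{main} in cases (1) and (2). The bounds then extend to $\overline\Omega$ by continuity, as above.

\smallskip
\emph{Condition} (A). Let $\mathcal E=\sum_{j=1}^nx_j\partial_j$. In both cases $\Omega=\bigcap_j\{\ell_j>0\}$ and $w=\prod_j\ell_j^{e_j}$, with polynomials $\ell_j$ and exponents $e_j>-1$. For the ball, $\ell_1=1-|x|^2$ and
\[
\sum_i\partial_ia_{ij}=-(n+1)x_j,\qquad\langle\nabla\ell_1,\nabla f\rangle=-2\ell_1\,\mathcal Ef .
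\]
For the simplex, $\ell_j=x_j$ for $1\le j\le n+1$. With the convention $\partial_{n+1}f=0$,
\[
\sum_i\partial_ia_{ij}=1-(n+1)x_j\quad(j\le n),\qquad\langle\nabla\ell_j,\nabla f\rangle=\ell_j\,(\partial_jf-\mathcal Ef)\quad(j\le n+1).
\]
In both cases these formulas give
\[
\frac1w\sum_{i,j}\partial_i(wa_{ij}\partial_jf)=\sum_{i,j}\partial_i(a_{ij}\partial_jf)+\sum_je_j\frac{\langle\nabla\ell_j,\nabla f\rangle}{\ell_j}=Lf .
\]
So (A) holds when $h$ has compact support. For general $h$, apply this to $h\chi_\varepsilon$, where $\chi_\varepsilon=\prod_j\chi(\ell_j/\varepsilon)$ and $\chi$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The same formulas give
\[
|\langle\nabla\chi_\varepsilon,\nabla f\rangle|\le C_f\sum_j(\ell_j/\varepsilon)\,|\chi'(\ell_j/\varepsilon)| .
\]
The right side is uniformly bounded and tends to $0$ pointwise as $\varepsilon\to0$. Dominated convergence proves (A).

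\smallskip
\emph{Condition} (B). The part of $L$ that does not lower degrees is $-\mathcal E(\mathcal E-1)-b\,\mathcal E$, where $b=n+2\gamma$ or $b=|\kappa|+\frac{n+1}2$. Let $\lambda_k=k(k-1)+bk$ and $f\in\cH_k$. Then $(L+\lambda_k)f$ lies in $\cP_{k-1}$. It is also orthogonal to $\cP_{k-1}$, because $L$ is symmetric by (A) and preserves $\cP_{k-1}$. So it vanishes.

\smallskip
\emph{Condition} (C). Identify $\Omega$ with $U=\{y\in\mathbb S^n:y_i>0\text{ for }i\in I\}$ as follows. For the ball, $I=\{n+1\}$, $x_i=y_i$ for $i\le n$, and we set $\kappa_{n+1}=\gamma$. For the simplex, $I=\{1,\dots,n+1\}$ and $x_i=y_i^2$.

The spherical gradients of $y_i$ and $y_j$ have inner product $\delta_{ij}-y_iy_j$. So those of $x_i$ and $x_j$ have inner product $a_{ij}$ for the ball and $4a_{ij}$ for the simplex. The set $U$ contains the shorter great circle arc between any two of its points. Hence $\rho$ is the spherical distance for the ball and twice the spherical distance for the simplex. The spherical distance is the one in the statement. Surface measure is $d\sigma=dy_1\cdots dy_n/y_{n+1}$, so $d\mu$ is a constant multiple of $\prod_{i\in I}y_i^{2\kappa_i}\,d\sigma$.

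Given $y\in U$, choose $j$ with $|y_j|\ge(n+1)^{-1/2}$. On a cap about $y$ of small radius $r_0=r_0(n)$, the $j$th coordinate stays away from $0$, and deleting it gives a bi-Lipschitz chart with constants depending only on $n$. For $r\le r_0$, the image of the cap of radius $r$ lies between two cubes of side $\asymp r$ centered at the image of $y$. For $\kappa>-\frac12$ and $u\ge0$ we have $\int_{(u-r)_+}^{u+r}v^{2\kappa}dv\asymp r(u+r)^{2\kappa}$. Therefore
\[
V(y,r)\asymp r^n\prod_{i\in I}(y_i+r)^{2\kappa_i}\qquad(r\le r_0).
\]
This gives doubling for $r\le r_0/2$. For larger $r$ it gives $V(y,r)\ge c$, while $V(y,2r)\le\mu(\Omega)$. So (C) holds.
\end{proof}

\end{document}
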